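\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\re}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cut}{\mathcal{C}_n}
\newcommand{\elp}{\mathcal{E}_n}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\good}{\mathcal{A}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the volume of the cut polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cut polytope of the complete graph on $n$ vertices occupies a fraction $1-O(n^{-1/2})$ of the volume of its semidefinite relaxation, the set of $n\times n$ correlation matrices. This determines its volume up to a factor $1+o(1)$, where the known bounds left a factor exponential in $n^2$. More generally, the Gram matrix of $n$ random unit vectors in $\re^m$ is, with high probability, the correlation matrix of $n$ random signs as soon as $m\geq n$, and this threshold is exact. The proof rests on overlap estimates for the partition function of a spherical perceptron. Away from the threshold, concentration of measure shows that the exceptional probability is exponentially small.
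\end{abstract}

Which correlation matrices can be realized by random signs? The symmetric $n\times n$ matrices with unit diagonal form an affine space, which we identify with $\re^N$, $N=\binom n2$, through the entries above the diagonal. It contains the two convex bodies
\[
 \cut=\conv\{\sigma\sigma^T:\ \sigma\in\{-1,1\}^n\}\ \subset\ \elp=\{Y\succeq 0:\ Y_{11}=\dots=Y_{nn}=1\},
\]
the \emph{cut polytope} and the \emph{elliptope} (see \cite{DL} for a general account). Linear optimization over $\cut$ is the maximum cut problem, and replacing $\cut$ by $\elp$ gives its semidefinite relaxation \cite{GW}. In the worst direction the two bodies are far apart: $\cut$ has to be dilated about the identity by a factor of order $\log n$ in order to contain $\elp$ \cite{AMMN}.

Volume was proposed as a global measure of the quality of a relaxation by Lee and Morris \cite{LM}, and was brought to the cut polytope by Ko, Lee and Steingr\'imsson \cite{KLS}, who computed the volume of a linear relaxation. The volume of $\elp$ is explicit \cite{Joe}. The volume of the cut polytope itself has been computed only for small $n$ \cite{DDF} and for some sparse graphs \cite{LS,ADD}. For large $n$, Avis, Devroye and Deza \cite{ADD} recently showed that the volumes of $\cut$ and $\elp$ have the same leading behaviour on the logarithmic scale. Taking the signs of a Gaussian vector shows that $Y\mapsto(\frac2\pi\arcsin Y_{ij})$ maps $\elp$ into $\cut$, so that
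\[
 (2/\pi)^N\leq \vol(\cut)/\vol(\elp)\leq 1 .
\]
To our knowledge, even the exponential rate of this ratio was unknown. Its values for $n=3$ and $n=4$ are about $0.54$ and $0.24$.

In this note we show that the ratio tends to $1$. We write a random correlation matrix as the Gram matrix of random unit vectors $u_1,\dots,u_n$, and study the points $y$ of a sphere for which all the products $u_i\cdot y$ are very close to $\pm1$. This is a perceptron in the sense of Gardner \cite{Ga}. As for other symmetric perceptrons \cite{APZ}, a computation with two replicas is enough to understand it. We use such a computation to show that no quadratic form can separate the Gram matrix from the sign vectors obtained in this way.

\section{Results}

\begin{theorem}\label{volume}
There is a constant $C$ such that, for all $n\geq3$,
\begin{equation}\label{ratio}
 1-\frac{C}{\sqrt n}\ \leq\ \frac{\vol(\cut)}{\vol(\elp)}\ \leq\ 1 .
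\end{equation}
In particular,
\begin{equation}\label{formula}
 \vol(\cut)=\big(1+O(n^{-1/2})\big)\,\pi^{N/2}\,\Gamma\Big(\frac{n+1}2\Big)^{-n}\prod_{j=1}^n\Gamma\Big(\frac{j+1}2\Big).
\end{equation}
\end{theorem}

Throughout the paper, $u_1,\dots,u_n$ are independent uniform unit vectors in $\re^m$, $U$ is the $m\times n$ matrix with these columns, and $X=U^TU$. When $m=n+1$, the matrix $X$ is uniformly distributed on $\elp$ (see Section \ref{sec-gram}). Theorem \ref{volume} is therefore a special case of the next result.

\begin{theorem}\label{main}
Let $n\geq 3$.

\noindent $a)$ There is an absolute constant $C$ such that
\begin{equation}\label{poly}
 \p[X\notin\cut]\leq \frac{C}{\sqrt m},\qquad \forall\, m\geq n .
\end{equation}
If $2\leq m<n$, then $X\notin \cut$ almost surely.

\noindent $b)$ For each $a>0$ there is a constant $C_a$ such that
\begin{equation}\label{expo}
 9^{-3m}\leq \p[X\notin\cut]\leq C_a\,e^{-m/C_a},\qquad \forall\, m\geq(1+a)n .
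\end{equation}
\end{theorem}

\begin{remark}\rm Let us comment on these statements.
\begin{enumerate}
\item By (\ref{formula}), $\vol(\cut)^{1/N}\sim e^{1/4}\sqrt{2\pi/n}$. For the version of the cut polytope with $0/1$ vertices, the volume has to be multiplied by $2^{-N}$. Formula (\ref{formula}) also holds for every convex set between $\cut$ and $\elp$. Thus no strengthening of the semidefinite relaxation, by triangle inequalities, sums of squares or otherwise, removes more than a vanishing fraction of its volume.
\item Let $Y\in\cut$ be realized by a random sign vector $\sigma$, which we may take symmetric. If $\zeta$ is an independent symmetric random variable with finite positive variance, then $|\zeta|\sigma$ has correlation matrix $Y$, and all its marginals have the law of $\zeta$. So most correlation matrices are compatible with every such marginal. Taking $\zeta$ uniform, most of them are Spearman rank correlation matrices. This is true of all correlation matrices when $n\leq 9$ \cite{DeLe}, but not when $n\geq12$ \cite{WWW}.
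\item Gonz\'alez-Guill\'en, Jim\'enez, Palazuelos and Villanueva \cite{GJPV} studied a bipartite version of the question, in connection with Bell inequalities. For $n=2k$, they proved that the off-diagonal $k\times k$ block of $X$ is realized by signs with high probability when $m/k$ is a constant larger than $2$, and is not when $m/k$ is a small constant. Theorem \ref{main} realizes the whole matrix.
\item The lower bound in (\ref{expo}) holds for all $m\geq n$. The fraction of $\elp$ which lies outside $\cut$ is thus between $e^{-Cn}$ and $Cn^{-1/2}$. We do not determine its order.
\end{enumerate}
\end{remark}

\noindent Section \ref{pre} collects the tools. Theorem \ref{main} is proved in Section \ref{proof}, except for one estimate on overlaps, which is the subject of the appendix.

\section{Preliminaries}\label{pre}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hilbert--Schmidt product and norm of matrices, and distances between matrices refer to this norm. The letters $C$ and $c$ denote positive absolute constants which may change from line to line. Unless stated otherwise, $3\leq n\leq m$ and $m$ is larger than an absolute constant. The upper bounds in Theorem \ref{main} are trivial for bounded $m$.

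\subsection{Random Gram matrices}\label{sec-gram}

For $m\geq n$, the matrix $X$ has the density
\begin{equation}\label{density}
 \frac{\Gamma(m/2)^n}{\pi^{N/2}\prod_{j=1}^n\Gamma\big(\frac{m-j+1}2\big)}\,(\det Y)^{(m-n-1)/2},\qquad Y\in\elp,
\end{equation}
see \cite{Mu}, Section 5.1. For $m=n+1$ it is constant, and its value gives $\vol(\elp)$. Hence (\ref{poly}) implies (\ref{ratio}) and (\ref{formula}).

We realize $u_i=g_i/|g_i|$, where the $g_i$ are the columns of an $m\times n$ matrix $G$ of independent standard normal variables. By \cite{DS}, Theorem II.13,
\begin{equation}\label{singular}
 \p\big[\text{all singular values of $G$ lie within $\sqrt n+t$ of $\sqrt m$}\,\big]\geq 1-2e^{-t^2/2},\qquad t>0.
\end{equation}
Let $P_i=u_iu_i^T-I/m$.

\begin{lemma}\label{typical}
With probability at least $1-C/m$, we have $\sqrt m/2\leq|g_i|\leq 2\sqrt m$ for all $i$, and
\begin{equation}\label{typ}
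 \|U\|_{\op}\leq 6,\qquad \max_{i\neq j}|X_{ij}|\leq m^{-1/4},\qquad
 \Big\|\sum_i d_iP_i\Big\|^2\geq\frac12\sum_i d_i^2\quad\forall\, d\in\re^n .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $|g_i|$ and $\|U\|_{\op}$ follow from (\ref{singular}), applied to $G$ and to each of its columns. The bound on the entries follows from $\p[|X_{12}|>t]\leq 2e^{-mt^2/2}$.

The Gram matrix of the $P_i$ is $(1-1/m)I+B$, where $B_{ii}=0$ and $B_{ij}=X_{ij}^2-1/m$ for $i\neq j$. Note that $\esp B_{12}^4\leq Cm^{-4}$. Expand $\esp\tr B^4=\sum\esp B_{ij}B_{jk}B_{kl}B_{li}$. By H\"older's inequality, the terms with $i=k$ or $j=l$ contribute at most $Cn^3m^{-4}$. In the other non-zero terms the four indices are distinct. For symmetric traceless $A,A'$ and a uniform unit vector $u$,
\begin{equation}\label{isotropy}
 \esp\,(u^TAu)(u^TA'u)=\frac{2\langle A,A'\rangle}{m(m+2)} .
\end{equation}
Integrating in $u_j$ and $u_l$, each of these terms equals $4\,\esp B_{12}^2/(m(m+2))^2\leq Cm^{-6}$. Hence $\esp\tr B^4\leq C/m$, and $\|B\|_{\op}\leq1/4$ with probability at least $1-C/m$.
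\end{proof}

The next lemma shows that it is enough to bring $X$ very close to $\cut$.

\begin{lemma}\label{shell}
We have $\p[X\notin\cut]\leq\p[\dist(X,\cut)>m^{-8}]+C/m$.
\end{lemma}

\begin{proof}
For $i<j$, the matrices $I\pm(e_ie_j^T+e_je_i^T)$ belong to $\cut$: take uniform signs which are independent except for the relation $\sigma_j=\pm\sigma_i$. Hence $I+E\in\cut$ whenever $E$ is symmetric with zero diagonal and $\sum_{i<j}|E_{ij}|\leq1$, and in particular whenever $\|E\|\leq 1/m$.

Let $t=m^{-7}$ and $T(Y)=(1-t)Y+tI$. Let $\mathcal B$ be the set of positive definite $Y\in\elp$ with $\dist(Y,\cut)\leq m^{-8}$. When $m=n$, we also require that $\tr Y^{-1}\leq m^6$. If $Y=Y_0+E$ with $Y_0\in\cut$ and $\|E\|\leq m^{-8}$, then
\[
 T(Y)=(1-t)Y_0+t\big(I+(1-t)E/t\big)\in\cut .
\]
So $T(\mathcal B)\subset\cut$. The Jacobian of $T$ is $(1-t)^N\geq 1-m^{-5}$. If $m>n$, the exponent in (\ref{density}) is non-negative, and $\det T(Y)\geq(\det Y)^{1-t}\geq\det Y$ by concavity of $\log\det$. If $m=n$, the exponent is $-1/2$, and $\det T(Y)\leq\det(Y+tI)\leq e^{1/m}\det Y$ on $\mathcal B$. In both cases,
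\[
 \p[X\in\cut]\geq\p[X\in T(\mathcal B)]\geq(1-C/m)\,\p[X\in\mathcal B].
\]
Finally, let $m=n$. Then $((X^{-1})_{ii})^{-1/2}$ is the distance from $u_i$ to the hyperplane spanned by the other vectors, and has a density bounded by $C\sqrt m$. Therefore $\p[\tr X^{-1}>m^6]\leq m\cdot C\sqrt m\cdot m^{-5/2}=C/m$.
\end{proof}

\subsection{Spherical harmonics}

Let $\omega$ be the uniform probability measure on $\sph=\{y\in\re^m:|y|^2=m\}$, and let $(\cdot,\cdot)$ and $\|\cdot\|_2$ be the product and norm of $L^2(\omega)$. If $u,u'$ are unit vectors with $u\cdot u'=q\in(-1,1)$, then under $\omega$ the variable $u\cdot y$ and the pair $(u\cdot y,u'\cdot y)$ have the densities
\begin{align}
 p(z)&=\kappa_m\Big(1-\frac{z^2}m\Big)_+^{\frac{m-3}2},\qquad \kappa_m\to\frac1{\sqrt{2\pi}},\label{p1}\\
 p_q(z,z')&=\frac{m-2}{2\pi m\sqrt{1-q^2}}\Big(1-\frac{Q}m\Big)_+^{\frac{m-4}2},\qquad
 Q=\frac{(z+z')^2}{2(1+q)}+\frac{(z-z')^2}{2(1-q)} .\label{p2}
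\end{align}
These are also the densities of $u\cdot y$ and $(u\cdot y,u\cdot y')$ when $u$ is a uniform unit vector and $y,y'\in\sph$ are fixed points with \emph{overlap} $y\cdot y'/m=q$.

We recall some standard facts (see \cite{ABR}, Chapter 5). Let $\Pi_\ell$ be the orthogonal projection of $L^2(\omega)$ onto the homogeneous harmonic polynomials of degree $\ell$. We only need $\ell\leq6$. An even polynomial of degree $\ell$ has components in the degrees $0,2,\dots,\ell$ only. If $F$ is homogeneous of degree $\ell$, then $\Pi_\ell F$ is the restriction to $\sph$ of the harmonic polynomial
\begin{equation}\label{harm}
 h[F](y)=\sum_{k\geq0}\frac{(-1)^k\,|y|^{2k}\,\Delta^kF(y)}{2^k\,k!\,\prod_{j=1}^k(m+2\ell-2-2j)} .
\end{equation}
The kernel of $\Pi_\ell$ is a polynomial $\mathcal K_\ell(q)$ in the overlap, and $\mathcal K_\ell(1)\leq m^\ell$ is the rank of $\Pi_\ell$. As a function of a unit vector $\theta$, $\mathcal K_\ell(\theta_1)$ is proportional to $h[y_1^\ell](\theta)$, which equals $1+O(1/m)$ at $\theta=e_1$. Thus (\ref{harm}) gives
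\begin{equation}\label{kernel}
 |\mathcal K_\ell(q)|\leq Cm^{\ell/2}\big(1+\sqrt m\,|q|\big)^\ell .
\end{equation}
For a subspace $V$, we write $\|F\|_V$ for the maximum of $|F|$ over the unit vectors of $V$.

\begin{lemma}\label{restriction}
Let $F$ be a homogeneous harmonic polynomial of degree $\ell\leq6$, let $V$ be a line or a plane through the origin, and let $v$ be the projection of $y$ on $V$. Under $\omega$, the conditional expectation of $F(y)$ given $v$ is a polynomial in $v$ of degree at most $\ell$. Its coefficients in an orthonormal basis of $V$ are bounded by $C\|F\|_V$.
\end{lemma}

\begin{proof}
Given $v$, the vector $y-v$ is uniform on the sphere of radius $(m-|v|^2)^{1/2}$ in $V^\perp$. Let $D=\dim V^\perp$. By Pizzetti's formula for the spherical mean of a polynomial, the conditional expectation equals
\[
 \sum_{k\geq0}\frac{(m-|v|^2)^k}{2^k\,k!\,D(D+2)\cdots(D+2k-2)}\,\Delta_{V^\perp}^kF(v).
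\]
Since $F$ is harmonic, $\Delta_{V^\perp}^kF=(-\Delta_V)^kF$. On $V$, this is a polynomial of degree $\ell-2k$ which depends only on the restriction of $F$ to $V$, and so has coefficients bounded by $C\|F\|_V$. The fraction in front of it is a polynomial of degree $2k$ with bounded coefficients.
\end{proof}

\subsection{Concentration of measure}

We use the following consequence of the Gaussian isoperimetric inequality (see \cite{Le}, Chapter 2). If $\mathcal G$ is a measurable set of $m\times n$ matrices with $\p[G\in\mathcal G]\geq1/2$, then
\begin{equation}\label{conc}
 \p[\dist(G,\mathcal G)\geq t]\leq e^{-t^2/2},\qquad\forall\,t>0 .
\end{equation}
We will apply it to a set of good environments produced by overlap estimates, together with a deterministic comparison between nearby environments. This scheme is due to Talagrand \cite{T}. It was used for lower tails of polymer partition functions by Carmona and Hu \cite{CH} and by Moreno Flores \cite{MF}.

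\section{Proof of Theorem \ref{main}}\label{proof}

Set $\e=m^{-10}$ and
\[
 w(z)=\frac{|z|}{2\e}\,\mathbf 1_{\{|z^2-1|\leq\e\}},\qquad \psi=\frac wp,\qquad \xi=\psi-1 .
\]
Like $p$, the function $w$ is an even probability density with second moment $1$. Moreover $0\leq\psi\leq Cm^{10}$. Define the weight
\[
 L(y)=\prod_{i=1}^n\psi(u_i\cdot y),\qquad y\in\sph,
\]
whose integral $Z=(1,L)$ is the partition function. It vanishes outside the compact set
\[
 \Sigma=\{y\in\sph:\ |(u_i\cdot y)^2-1|\leq\e\ \text{ for all } i\}.
\]
Put $\xi_i(y)=\xi(u_i\cdot y)$. For fixed $y$, these are independent centered variables, and the Hoeffding decomposition \cite{Ho} of $L$ reads
\[
 L=1+L_1+L_2+L_{\geq3},\qquad L_k=\sum_{|S|=k}\ \prod_{i\in S}\xi_i,\qquad L_{\geq k}=\sum_{j\geq k}L_j .
\]
Since $w$ and $p$ have the same moments of order at most $2$, Lemma \ref{restriction} gives
\begin{equation}\label{cancel}
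 \Pi_0\,\xi_i=\Pi_2\,\xi_i=0 .
\end{equation}
Let $c_0\in(0,1)$ be a small absolute constant, to be fixed in Lemma \ref{forms}. For $K\geq1$, let $\good_K$ be the event on which the conclusions of Lemma \ref{typical} hold and
\begin{align}
 \|\Pi_0L_{\geq2}\|_2+\|\Pi_2L_{\geq2}\|_2+\|\Pi_4L_{\geq3}\|_2&\leq c_0/K,\label{small}\\
 \|\Pi_4L_{\geq2}\|_2+\|\Pi_6L_{\geq3}\|_2&\leq K.\label{bounded}
\end{align}
We prove in the appendix (Lemma \ref{overlap}) that $\esp\|\Pi_\ell L_{\geq k}\|_2^2\leq Cm^{\ell/2-k}$. Hence the three terms in (\ref{small}) have second moments $O(1/m)$, and the two terms in (\ref{bounded}) have bounded second moments. By Markov's inequality,
\begin{equation}\label{prob-good}
 \p[\good_K^{\,c}]\leq C\Big(\frac{K^2}{c_0^2\,m}+\frac1{K^2}\Big).
\end{equation}
The remaining contributions of $L_1$ and $L_2$ are not small in $L^2(\omega)$. We estimate them term by term.

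\begin{lemma}\label{few}
There is a sequence $\eta_m\to0$ with the following property. Let $F$ be a homogeneous harmonic polynomial of degree at most $6$, and let $V_{ij}$ be the span of $u_i$ and $u_j$. Then
\[
 |(F,\xi_i)|\leq C|F(u_i)|,\qquad\text{and}\qquad |(F,\xi_i\xi_j)|\leq\eta_m\|F\|_{V_{ij}}\quad\text{if }\ |X_{ij}|\leq m^{-1/4}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{restriction}, since the moments of $w$ and $p$ of order at most $6$ are bounded. For the second one, note that $(z,z')=(u_i\cdot y,u_j\cdot y)$ are coordinates on $V_{ij}$ which differ from orthonormal ones by a linear map with bounded norm and bounded inverse. By Lemma \ref{restriction}, it is enough to show that, for $k+l\leq6$ and any sequence $q=q_m\to0$,
\begin{equation}\label{mixed}
 \iint z^kz'^{\,l}\,(\psi(z)-1)(\psi(z')-1)\,p_q(z,z')\,dz\,dz'\longrightarrow0 .
\end{equation}
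Let $s_k$ and $\gamma_k$ be the moments of a uniform sign and of a standard normal variable, and expand the product. By (\ref{p1}) and (\ref{p2}), $p_q(z,z')/(p(z)p(z'))\to1$ uniformly on bounded sets. So the term with $\psi(z)\psi(z')$ tends to $s_ks_l$.

Under $p_q$, we can write $z'=qz+\sqrt{(1-q^2)(m-z^2)}\,\zeta$, where $\zeta$ is a coordinate of a uniform unit vector of $\re^{m-1}$, independent of $z$. Whether $z$ has density $w$ or $p$, the variable $z'$ is asymptotically standard normal and independent of $z$, and all moments stay bounded. So the other three terms tend to $-s_k\gamma_l$, $-\gamma_ks_l$ and $\gamma_k\gamma_l$. The limit in (\ref{mixed}) is then $(s_k-\gamma_k)(s_l-\gamma_l)$, which vanishes because $\min(k,l)\leq3$.
\end{proof}

The quadratic forms $|y|^2$ and $(u_i\cdot y)^2$ are constant on $\Sigma$, up to $\e$. The main step is to show that every non-zero form orthogonal to these takes positive values on $\Sigma$.

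\begin{lemma}\label{forms}
If $c_0$ is small enough, the following holds on $\good_K$, for all $K\geq1$. The set $\Sigma$ is not empty, and every symmetric $m\times m$ matrix $A$ such that
\begin{equation}\label{orth}
 \tr A=0,\qquad u_i^TAu_i=0\quad\text{for all } i,
\end{equation}
satisfies $\ \max_{y\in\Sigma}y^TAy\geq c_0\|A\|/K$.
\end{lemma}

\begin{proof}
Write $\delta=c_0/K$. The constants $C$ below do not depend on $c_0$, $K$ or $A$. By (\ref{cancel}) and (\ref{small}), $|Z-1|\leq\delta<1$, so $\Sigma$ is not empty.

We may assume that $\|A\|=1$. Let $f_k(y)=y^TA^ky$ and $f=f_1$. We have $\int f\,d\omega=0$ and, by (\ref{isotropy}), $\int f^2d\omega=2m/(m+2)$. If $g$ is a standard Gaussian vector, polar coordinates and Jensen's inequality give $\int f^6d\omega\leq\esp(g^TAg)^6\leq C$. Hence $\|f^k\|_2\leq C$ for $k\leq3$. We claim that
\begin{equation}\label{moments}
 |(f,L)|\leq C\delta,\qquad |(f^2,L)-2|\leq C(\delta+\eta_m+1/m),\qquad |(f^3,L)|\leq CK .
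\end{equation}
The first bound follows from (\ref{cancel}) and (\ref{small}), since $f=\Pi_2f$. For the other two, we compute
\[
 \Delta f^2=8f_2,\qquad \Delta f^3=24ff_2,\qquad \Delta(ff_2)=2f+8f_3,\qquad \Delta f_k=2\tr A^k .
\]
By (\ref{harm}), the components of $f^2$ and $f^3$ of degree larger than $2$ are
\begin{equation}\label{components}
 \Pi_4f^2=h[f^2],\qquad \Pi_6f^3=h[f^3],\qquad \Pi_4f^3=\frac{12m}{m+8}\,h[ff_2].
\end{equation}
Let $a_{ij}=u_i^TAu_j$ and $b_i=|Au_i|^2$. By (\ref{typ}),
\begin{equation}\label{sums}
 \sum_{i,j}a_{ij}^2=\|U^TAU\|^2\leq C,\qquad \sum_ib_i=\|AU\|^2\leq C .
\end{equation}
On unit vectors we have $|f|\leq1$ and $|f_3|\leq f_2\leq1$. Also, $f(u_i)=0$ and $f_2(u_i)=b_i$. So (\ref{harm}) gives
\[
 |h[F](u_i)|\leq C\Big(\frac{b_i}m+\frac1{m^2}\Big),\qquad F\in\{f^2,f^3,ff_2\}.
\]
Summing over $i$, and using (\ref{cancel}), (\ref{components}), (\ref{sums}) and Lemma \ref{few}, we get
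\begin{equation}\label{first}
 |(f^2,L_1)|+|(f^3,L_1)|\leq C/m .
\end{equation}
Next, a unit vector of $V_{ij}$ has the form $v=\alpha u_i+\beta u_j$ with $\alpha^2+\beta^2\leq2$. By (\ref{orth}), $|f(v)|=2|\alpha\beta a_{ij}|\leq2|a_{ij}|$. Moreover $f_2(v)=|Av|^2\leq2(b_i+b_j)$. So (\ref{harm}) gives
\[
 \|h[F]\|_{V_{ij}}\leq C\Big(a_{ij}^2+\frac{b_i+b_j}m+\frac1{m^2}\Big),\qquad F\in\{f^2,f^3\}.
\]
By (\ref{sums}), the sum of the right-hand side over $i<j$ is bounded. Lemma \ref{few} yields
\begin{equation}\label{second}
 |(\Pi_4f^2,L_2)|+|(\Pi_6f^3,L_2)|\leq C\eta_m .
\end{equation}
Now write
\begin{align*}
 (f^2,L)&=(f^2,1)+(f^2,L_1)+(\Pi_4f^2,L_2)+\big(f^2,(\Pi_0+\Pi_2)L_{\geq2}+\Pi_4L_{\geq3}\big),\\
 (f^3,L)&=(f^3,1)+(f^3,L_1)+(\Pi_6f^3,L_2)+\big(f^3,(\Pi_0+\Pi_2+\Pi_4)L_{\geq2}+\Pi_6L_{\geq3}\big).
\end{align*}
By (\ref{small}) and (\ref{bounded}), the last terms of these two lines are bounded by $C\delta$ and $CK$ respectively. Together with (\ref{first}) and (\ref{second}), this proves (\ref{moments}).

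Let $M=\max(0,\max_\Sigma f)$. We may assume that $M\leq1$, as otherwise there is nothing to prove. For small $c_0$ and large $m$, (\ref{moments}) and $Z\leq 2$ give
\[
 (M-f,L)\leq 2M+C\delta,\qquad ((M-f)^2,L)\geq1,\qquad ((M-f)^3,L)\leq CK .
\]
Since $M-f\geq0$ on $\Sigma$, the Cauchy--Schwarz inequality for the measure $L\,d\omega$ shows that
\[
 1\leq((M-f)^2,L)^2\leq(M-f,L)\,((M-f)^3,L)\leq C_1KM+C_1c_0
\]
for an absolute constant $C_1$. If $c_0\leq1/(2C_1)$, we obtain $M\geq 1/(2C_1K)\geq c_0/K$.
\end{proof}

We now translate this into a bound on the support function of $\cut$. For a symmetric $n\times n$ matrix $H$ with zero diagonal, let $A_H$ be the orthogonal projection of $UHU^T$ onto the space of symmetric matrices satisfying (\ref{orth}). Thus
\begin{equation}\label{AH}
 A_H=UHU^T+\sum_id_i\,u_iu_i^T-bI
\end{equation}
for some $d\in\re^n$ and $b\in\re$.

\begin{lemma}\label{support}
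On $\good_K$, for every such $H$,
\[
 \max_{\sigma\in\{-1,1\}^n}\sigma^TH\sigma\ \geq\ \langle H,X\rangle+\frac{c_0}K\|A_H\|-Cm^{-9}\|H\| .
\]
\end{lemma}

\begin{proof}
The $P_i$ are orthogonal to $I$, so $-\sum_id_iP_i$ is the projection of $UHU^T$ on their span. By (\ref{typ}), $|d|\leq\sqrt2\,\|UHU^T\|\leq C\|H\|$. Taking traces in (\ref{AH}) gives $bm=\langle H,X\rangle+\sum_id_i$. Let $y\in\Sigma$ maximize $y^TA_Hy$, and put $z=U^Ty$. By Lemma \ref{forms} and $|y|^2=m$,
\[
 \frac{c_0}K\|A_H\|\leq y^TA_Hy=z^THz-\langle H,X\rangle+\sum_id_i(z_i^2-1).
\]
The last sum is at most $C\e\sqrt n\,\|H\|$. If $\sigma_i$ is the sign of $z_i$, then $|z_i-\sigma_i|\leq\e$, and hence $|z^THz-\sigma^TH\sigma|\leq3n\e\|H\|$. Since $n\e\leq m^{-9}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$a)$]
If $X\notin\cut$, the separation theorem gives
\[
 \dist(X,\cut)=\max_{\|H\|=1}\Big\{\langle H,X\rangle-\max_\sigma\sigma^TH\sigma\Big\},
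\]
where $H$ is symmetric with zero diagonal. By Lemma \ref{support}, $\dist(X,\cut)\leq Cm^{-9}\leq m^{-8}$ on $\good_K$. Take $K=m^{1/4}$. Then $\p[\good_K^{\,c}]\leq C/\sqrt m$ by (\ref{prob-good}), and (\ref{poly}) follows from Lemma \ref{shell}.

Now let $2\leq m<n$. If $X$ is a convex combination of matrices $\sigma\sigma^T$, each $\sigma$ with positive weight is orthogonal to the kernel of $X$. It can then be written as $\sigma=U^Ty$. For a given $\sigma$, the first $m$ of these equations almost surely determine $y\neq0$ as a function of $u_1,\dots,u_m$. The next equation, $u_{m+1}\cdot y=\sigma_{m+1}$, then has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$b)$]
For the upper bound, we may assume that $m$ is large in terms of $a$. The smallest singular value of $U$ satisfies $s_{\min}(U)\geq s_{\min}(G)/\max_i|g_i|$. By (\ref{singular}) and (\ref{prob-good}), we can fix an absolute constant $K$ and a number $s=s(a)>0$ such that the set
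\[
 \mathcal G=\{G:\ \good_K\text{ holds and } s_{\min}(U)\geq s\}
\]
has probability at least $1/2$.

Let $G\in\mathcal G$. We first show that $X$ lies well inside $\cut$. The matrix (\ref{AH}) is block diagonal for the decomposition of $\re^m$ into the range of $U$ and its orthogonal complement, and it equals $-bI$ on the latter. Hence $|b|\sqrt{m-n}\leq\|A_H\|$. Since $H$ has zero diagonal,
\[
 s^2\|H\|\leq\big\|U(H+\mathrm{diag}(d))U^T\big\|\leq\|A_H\|+|b|\sqrt n\leq(1+a^{-1/2})\|A_H\| .
\]
By Lemma \ref{support}, there is $\rho=\rho(a)\in(0,1)$ such that $\max_\sigma\sigma^TH\sigma\geq\langle H,X\rangle+\rho\|H\|$ for all $H$. It follows that $\cut$ contains every symmetric matrix with unit diagonal at distance at most $\rho$ from $X$.

Let $G'$ be another environment, with non-zero columns, and define $U'$ and $X'$ accordingly. We have $|u_i'-u_i|\leq2|g_i'-g_i|/|g_i|$ and $|g_i|\geq\sqrt m/2$. Using also $\|U\|_{\op}\leq6$, we find
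\[
 \|U'-U\|\leq\frac4{\sqrt m}\|G'-G\|,\qquad \|X'-X\|\leq12\|U'-U\|+\|U'-U\|^2 .
\]
Thus $X'\in\cut$ whenever $\|G'-G\|\leq\rho\sqrt m/52$. As $G\in\mathcal G$ was arbitrary, (\ref{conc}) gives
\[
 \p[X\notin\cut]\leq\p\big[\dist(G,\mathcal G)\geq\rho\sqrt m/52\big]\leq e^{-c\rho^2m}.
\]

For the lower bound, note that $(\sigma_1+\sigma_2+\sigma_3)^2\geq1$ for all signs. So $X\in\cut$ implies $|u_1+u_2+u_3|\geq1$. Fix three unit vectors with sum zero. The last inequality fails if $u_1,u_2,u_3$ are respectively within distance $1/4$ of them. The unit sphere is covered by at most $9^m$ caps of radius $1/4$, so this has probability at least $9^{-3m}$.
\end{proof}

\section{Appendix: The overlap estimate}\label{appendix}

It remains to prove the bound used in (\ref{prob-good}).

\begin{lemma}\label{overlap}
For $\ell\leq6$ and $k\in\{2,3\}$, we have $\ \esp\|\Pi_\ell L_{\geq k}\|_2^2\leq Cm^{\ell/2-k}$.
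\end{lemma}

\begin{proof}
For $y,y'\in\sph$ with overlap $q\in(-1,1)$, let
\begin{equation}\label{R}
 R(q)=\esp\,\psi(u_1\cdot y)\psi(u_1\cdot y')=\iint\frac{p_q(z,z')}{p(z)p(z')}\,w(z)w(z')\,dz\,dz',
\end{equation}
and let $r(q)=R(q)-1=\esp\,\xi_1(y)\xi_1(y')$. These functions are even, and $0\leq R\leq\sup\psi\leq Cm^{10}$. Denote by $E^{(2)}$ the expectation over two independent points of law $\omega$. Under $E^{(2)}$, the variable $s=\sqrt m\,q$ has density $p$. Since the $\xi_i$ are independent and centered,
\begin{equation}\label{replica}
 \esp\|\Pi_\ell L_{\geq k}\|_2^2=E^{(2)}\Big[\mathcal K_\ell(q)\sum_{j\geq k}\binom nj r(q)^j\Big].
\end{equation}
We need one bound for small overlaps and one for large overlaps. The first is
\begin{equation}\label{local}
 |r(q)|\leq C\Big(q^2+\frac1m\Big)^2,\qquad |q|\leq\frac12 .
\end{equation}
By (\ref{p2}) and (\ref{R}), $r$ and its first four derivatives are bounded on $[-\frac12,\frac12]$, uniformly in $m$. Hence $r(q)=r_0+r_2q^2+\tilde r(q)$, where $r_0$ and $r_2$ are bounded, $|\tilde r(q)|\leq Cq^4$ for $|q|\leq1/2$, and $|\tilde r|\leq Cm^{10}$ everywhere. The event $|q|>1/2$ has exponentially small probability, so $E^{(2)}[(1+mq^2)|\tilde r(q)|]\leq Cm^{-2}$. On the other hand, $1$ and $mq^2-1$ are multiples of the kernels of $\Pi_0$ and $\Pi_2$. So (\ref{cancel}) gives
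\[
 E^{(2)}[r(q)]=E^{(2)}[(mq^2-1)\,r(q)]=0 .
\]
Using $E^{(2)}[q^2]=1/m$ and $E^{(2)}[q^4]=3/(m(m+2))$, these two identities become
\[
 r_0+\frac{r_2}m=O(m^{-2}),\qquad \frac{2(m-1)}{m(m+2)}\,r_2=O(m^{-2}).
\]
Therefore $r_2=O(m^{-1})$ and $r_0=O(m^{-2})$, which proves (\ref{local}).

The second bound is the following: for each $q_0\in(0,1)$ there is $\tau<1$ such that, for large $m$,
\begin{equation}\label{global}
 R(q)\leq\frac{\tau}{\sqrt{1-q^2}},\qquad q_0\leq|q|<1 .
\end{equation}
Let $z,z'$ be in the support of $w$. The quantity $Q$ in (\ref{p2}) is at least $2(1-\e)/(1+q)$ if they have the same sign, and at least $2(1-\e)/(1-q)$ otherwise. Moreover $p(z)p(z')\to1/(2\pi e)$ uniformly. Using $1-x\leq e^{-x}$ in (\ref{p2}), we get
\[
 \sqrt{1-q^2}\,R(q)\leq(1+o(1))\,\frac e2\Big(e^{-\lambda/(1+q)}+e^{-\lambda/(1-q)}\Big),\qquad \lambda=(1-\e)\Big(1-\frac4m\Big).
\]
As $m\to\infty$, the right-hand side converges, uniformly in $q$, to
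\[
 \frac{\varphi(1+q)+\varphi(1-q)}2,\qquad\text{where }\ \varphi(t)=e^{1-1/t},\quad\varphi(0)=0 .
\]
For positive $t\neq1$ we have $\log t>1-1/t$, that is, $\varphi(t)<t$. So the limit is a continuous function on $[-1,1]$ which is strictly less than $1$ for $q\neq0$. This proves (\ref{global}).

We can now estimate (\ref{replica}). By (\ref{local}) and $n\leq m$, we can fix an absolute constant $q_0\leq1/2$ such that, for $|q|\leq q_0$,
\[
 n|r(q)|\leq\frac{C(1+s^2)^2}m\leq1+\frac{s^2}8 .
\]
The sum in (\ref{replica}) is bounded in absolute value by $(n|r|)^ke^{n|r|}$, and $p(s)\leq Ce^{-s^2/4}$. By (\ref{kernel}), the region $|q|\leq q_0$ contributes at most
\[
 Cm^{\ell/2-k}\int(1+|s|)^{\ell+4k}e^{-s^2/8}\,ds\leq Cm^{\ell/2-k}.
\]
In the region $|q|>q_0$, we use $|\mathcal K_\ell|\leq Cm^6$ and bound the sum by $R^n+Cm^{22}$. The second term contributes $O(e^{-cm})$. For the first one, recall that $q$ has density $\kappa_m\sqrt m\,(1-q^2)^{(m-3)/2}$. We bound three factors of $R^n$ by $Cm^{10}$ and the others by (\ref{global}). As $m\geq n$, this gives
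\[
 R(q)^n(1-q^2)^{\frac{m-3}2}\leq Cm^{30}\,\tau^{n-3}(1-q^2)^{\frac{m-n}2}\leq Cm^{30}\,\tau^{n-3}(1-q_0^2)^{\frac{m-n}2}\leq Ce^{-cm}.
\]
So the contribution of $|q|>q_0$ is exponentially small in $m$, and the lemma is proved.
\end{proof}

\end{document}
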